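\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\H{\mathcal H}
\def\N{\mathcal N}
\def\pb{\bar\partial}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Twisted $L^2$-kernels of elliptic operators,\\ transfer operators, and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"uck asked whether twisting by a finite dimensional representation $V$ multiplies $L^2$-Betti numbers by $\dim V$. We answer the corresponding question for elliptic pseudodifferential operators on Galois coverings of closed manifolds, for all semisimple $V$ and all deck groups: the formula holds for every such operator if and only if the image of the representation has amenable closure. For every representation with non-amenable closure we construct invertible operators whose twisted $L^2$-kernel has arbitrarily large von Neumann dimension. When $\dim V=2$ the formula already fails for a Cauchy--Riemann operator. L\"uck's original question, which concerns finite matrices over the group ring, is not settled here.
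\end{abstract}

\tableofcontents

\section{Introduction}

Atiyah's theory \cite{At} assigns a finite dimension to the space of $L^2$ solutions of an elliptic equation on an infinite covering. Suppose a countable group $G$ acts freely, properly and cocompactly on a manifold $M$, and $D$ is an invariant elliptic operator. Then the $L^2$-kernel of $D$ has a von Neumann dimension $b(D)\in[0,\infty)$. Given a finite dimensional complex representation $\rho:G\to GL(V)$, one can apply $D$ to $V$-valued sections and measure them with an invariant metric on the flat bundle $M\times V$. This gives a twisted dimension $b(D;V)$. If $\rho$ is unitary the metric can be taken constant, and
\begin{equation}\label{formula}
b(D;V)=\dim V\cdot b(D).
\end{equation}
Otherwise the metric may grow or decay exponentially, and the two sides of (\ref{formula}) count solutions of the same equation under quite different growth conditions.

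L\"uck \cite{L2} asked whether (\ref{formula}) always holds when $D$ is replaced by a finite matrix over $\C G$. This is the same as asking whether twisting multiplies the $L^2$-Betti numbers of finite free $\C G$-chain complexes by $\dim V$. The statement is now called the twisted $L^2$-Betti number conjecture; see \cite{BGGS} for a recent application. It is known for large classes of groups.

\begin{thm}[Boschheidgen--Jaikin-Zapirain \cite{BJ}, Kielak--Sun \cite{KS}]\label{known}
If $G$ is sofic or locally indicable, then (\ref{formula}) holds for all $V$ and all finite matrices over $\C G$.
\end{thm}

\begin{rmk}
L\"uck \cite{L2} had treated torsion-free elementary amenable groups. The proofs in \cite{BJ} and \cite{KS} are algebraic. They say nothing about elliptic operators which, like $\pb$, have no finite combinatorial model, and we do not know of an earlier study of (\ref{formula}) for general elliptic operators.
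\end{rmk}

In this paper we determine when (\ref{formula}) holds in Atiyah's setting. By an \emph{operator} we mean an invariant, properly supported, classical pseudodifferential operator. This includes all invariant differential operators. We write $\overline G$ for the closure of $\rho(G)$ in $GL(V)$, in the usual topology.

\begin{thm}\label{main}
Let $V$ be a finite dimensional complex representation of a countable group $G$.
\begin{enumerate}
\item If $\overline G$ is amenable, then $b(D;V)\le\dim V\cdot b(D)$ for every elliptic operator $D$. Equality holds if $V$ is semisimple.
\item If $\overline G$ is not amenable, then for every $M$ of positive dimension and all $\epsilon,N>0$ there is a self-adjoint smoothing operator $K$ on $L^2(M)$ with
$$\|K\|<\epsilon,\qquad b(1-K;V)\ge N.$$
\end{enumerate}
\end{thm}

For $\epsilon<1$ the elliptic operator $1-K$ is invertible, so we obtain

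\begin{cor}\label{maincor}
The implication $b(D)=0\Rightarrow b(D;V)=0$ holds for all elliptic operators if and only if $\overline G$ is amenable. For semisimple $V$, this is also equivalent to the validity of (\ref{formula}) for all elliptic operators.
\end{cor}

The operators in Theorem \ref{main}(2) are not local. The next result shows that the formula also fails for the most familiar differential operators.

\begin{thm}\label{diff}
\begin{enumerate}
\item Let $X$ be a closed hyperbolic surface of genus $g$, let $M$ be its universal cover and $G=\pi_1(X)$. Then (\ref{formula}) holds for the operators $\pb_E$ of all holomorphic bundles $E\to X$ if and only if the holomorphic bundle defined by $V$ is semistable.
\item In the same situation, let $V=\mathrm{Sym}^2\C^2$, with $G$ acting through $PSL(2,\R)$. Then the Laplacian on functions satisfies $b(\Delta)=0$ and $b(\Delta;V)\ge g-1$.
\item Let $G$ be any countable group, with $\dim V=2$ and $\overline G$ non-amenable. Then there is a Cauchy--Riemann operator $D$ over a free cocompact $G$-surface, possibly disconnected, with $b(D)=0$ and $b(D;V)>0$.
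\end{enumerate}
\end{thm}

\begin{rmk}
These results do not decide L\"uck's question. A finite matrix over $\C G$ is a sum $\sum_\gamma A_\gamma\gamma$ whose coefficients act on a finite dimensional space. The operators behind Theorem \ref{main}(2) come from finite sums $1-\sum_\gamma L_\gamma\gamma$ whose coefficients are of trace class and of infinite rank. By Theorem \ref{known}, infinite rank is unavoidable when $G$ is sofic. So that theorem does not extend to trace class coefficients, even for a free group.
\end{rmk}

The first part of Theorem \ref{main} reduces to the case of a positive character $\chi$. We show that $b(D;\C_{\chi^s})$ is a concave function of $s\in\R$. Since it is non-negative, it is constant. For the second part we use elements of $G$ which contract small polydiscs in a Grassmannian, and the associated transfer operator on holomorphic sections of the tautological bundle. This operator has small norm. After twisting, however, it has the non-backtracking operator of a regular graph as a subquotient, and every divergence-free $\ell^2$ flow on that graph lifts to a solution.

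Several ingredients are borrowed. Subharmonicity of Fuglede--Kadison determinants is due to Brown \cite{Bro}, and their convexity under twisting by characters was used by Liu \cite{Liu}. The contracting elements are produced by the method of Tits \cite{Ti}. Transfer operators on spaces of holomorphic functions go back to Ruelle \cite{Ru}; see \cite{GLZ} for Schottky groups. The eigenvalue $1$ of the non-backtracking operator is familiar from the Ihara zeta function \cite{Ba}. The instability of the flat bundle of a projective structure, which underlies Theorem \ref{diff}, is due to Gunning \cite{Gu}.

Section 2 fixes the definitions and collects standard facts. Section 3 treats characters. Section 4 discusses Riemann surfaces, where the dimensions can be computed exactly. The contracting elements are constructed in Section 5 and the transfer operator in Section 6. The proofs are completed in Section 7, and Section 8 lists some open problems.

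\section{Twisted $L^2$-kernels}

Throughout, $M$ is a manifold without boundary, not necessarily connected, with a free, proper and cocompact action of $G$ and an invariant Riemannian metric. Let $E,F$ be equivariant Hermitian bundles and let $\Phi\subset M$ be a relatively compact measurable fundamental domain. The bounded operators on $L^2(M;E)$ commuting with $G$ carry the trace
$$\tau(T)=\Tr(1_\Phi T1_\Phi).$$
The dimension $\dim_G$ of a closed invariant subspace is the trace of its orthogonal projection. We use the usual properties of this dimension \cite{At}, \cite{L1}. In particular, a bounded equivariant map $T:\mathcal A\to\mathcal B$ satisfies $\dim_G\mathcal A=\dim_G\ker T+\dim_G\overline{\im T}$.

An operator $D$ from $E$ to $F$ acts on all distributional sections, and its Schwartz kernel has compact support modulo $G$. We need the following facts from \cite{At}.
\begin{itemize}
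\item If $D$ is elliptic, there is an operator $Q$ such that $1-QD$ is smoothing. It is obtained by lifting a parametrix supported near the diagonal of $M/G$.
\item Smoothing operators are of $\tau$-trace class. For kernels with a fixed support, the trace norm is bounded by a $C^k$ norm of the kernel.
\item If $D$ is an elliptic differential operator, then $b(D)-b(D^*)$ is the index of the induced operator on $M/G$.
\end{itemize}

Choose a Hermitian metric on $M\times V$ which is invariant under the diagonal action. By cocompactness any two choices are uniformly equivalent.

\begin{defi}
For an elliptic operator $D$ we put
$$b(D;V)=\dim_G\{u\in L^2(M;E\otimes V)\mid (D\otimes1_V)u=0\},$$
and $b(D)=b(D;\C)$.
\end{defi}

\begin{lem}\label{formal}
\begin{enumerate}
\item If $V$ is unitary, then (\ref{formula}) holds.
\item For any representation $W$, the operator $D\otimes1_W$ is elliptic, and $b(D\otimes1_W;V)=b(D;W\otimes V)$.
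\item If $V'\subset V$ is a subrepresentation, then
$$b(D;V')\le b(D;V)\le b(D;V')+b(D;V/V'),$$
with equality on the right if $V'$ is a direct summand.
\item Replacing $G$ by a subgroup of finite index $k$ multiplies every $b(D;V)$ by $k$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we use a constant metric. If $P$ is the projection onto the $L^2$-kernel of $D$, then $P\otimes1_V$ is the projection onto the twisted kernel. Part (2) follows from the definition. In (3) the quotient map sends $V$-valued solutions boundedly to $V/V'$-valued ones, and its kernel consists of the $V'$-valued solutions. For (4), a fundamental domain of the subgroup is a union of $k$ translates of $\Phi$.
\end{proof}

\section{Concavity along characters}

\begin{prop}\label{char}
Let $\phi:G\to\R$ be a homomorphism, and let $\C_s$ denote the character $e^{s\phi}$. For every elliptic operator $D$, the number $k(s)=b(D;\C_s)$ is independent of $s\in\R$.
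\end{prop}

\begin{proof}
Write $QD=1-R$ with $R$ smoothing. For any distribution $u$,
\begin{equation}\label{reduce}
Du=0\quad\Longleftrightarrow\quad (1-R)u=0\ \text{ and }\ DRu=0 .
\end{equation}
Using a partition of unity, choose a smooth function $h:M\to\R$ with $h(\gamma x)=h(x)+\phi(\gamma)$. Then $|v|_x=e^{-sh(x)}|v|$ is an invariant metric on $M\times\C_s$.

For a smoothing operator $T$ and $z\in\C$, put $T_z=e^{-zh}Te^{zh}$. Its kernel $e^{z(h(y)-h(x))}T(x,y)$ is invariant, so $T_z$ is an entire function of $z$ in both the operator norm and the trace norm. Define
$$A_z=\big(1-R_z,\ (DR)_z\big):L^2(M;E)\longrightarrow L^2(M;E\oplus F).$$
By (\ref{reduce}), the map $u\mapsto e^{-sh}u$ identifies the twisted kernel with $\ker A_s$. Hence $k(s)=\dim_G\ker A_s$.

Since $A_z^*A_z-1$ is of trace class, for each $\epsilon>0$ we have a smooth function
$$f_\epsilon(z)=\tau\Big(\log\frac{A_z^*A_z+\epsilon}{1+\epsilon}\Big).$$
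Put $Y=(A^*A+\epsilon)^{-1}$ and $A'=\partial_zA$. Then $\partial_zf_\epsilon=\tau(YA^*A')$, and
$$\partial_{\bar z}\partial_zf_\epsilon=\tau\big(YA'^*(1-AYA^*)A'\big)\ge0,$$
because $Y\ge0$ and $AYA^*\le1$. On the other hand $A_{s+it}=e^{-ith}A_se^{ith}$, and the unitary operator $e^{ith}$ commutes with $1_\Phi$. So $f_\epsilon(s+it)$ does not depend on $t$. It follows that $f_\epsilon$ is convex on $\R$.

Fix $s$, and let $\nu$ be the spectral measure of $A_s^*A_s$ with respect to $\tau$. Then $\int|\lambda-1|\,d\nu<\infty$. For $0<\epsilon\le\frac12$ we have
$$\Big|\log\frac{\lambda+\epsilon}{1+\epsilon}\Big|\le
\begin{cases}2|\log\epsilon|,&0\le\lambda\le\frac12,\\ 2|\lambda-1|,&\lambda\ge\frac12.\end{cases}$$
Thus the integrand of $f_\epsilon(s)/\log\epsilon$ is bounded by $4|\lambda-1|$, and dominated convergence gives
$$\lim_{\epsilon\to0}\frac{f_\epsilon(s)}{\log\epsilon}=\nu(\{0\})=k(s).$$
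As $\log\epsilon<0$, the function $k$ is a pointwise limit of concave functions. It is therefore concave and non-negative on the whole real line, hence constant.
\end{proof}

\begin{cor}\label{bounded}
If the image of $G$ in $PGL(V)$ is relatively compact, then (\ref{formula}) holds for every elliptic operator.
\end{cor}

\begin{proof}
Let $\chi=|\det\rho|^{1/\dim V}$. The representation $\chi^{-1}\rho$ has relatively compact image, so it preserves a Hermitian form. Now combine Proposition \ref{char} with Lemma \ref{formal}(1) and (2).
\end{proof}

\section{The case of Riemann surfaces}

In this section $X$ is a closed hyperbolic surface of genus $g$, $M$ is the unit disc, and $G=\pi_1(X)$. For a holomorphic bundle $E\to X$ we abbreviate $b(E)=b(\pb_E)$. The adjoint of $\pb_E$ has $L^2$-kernel of dimension $b(K_X\otimes E^*)$, so the index theorem reads
\begin{equation}\label{RR}
b(E)-b(K_X\otimes E^*)=\deg E-(g-1)\operatorname{rk}E.
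\end{equation}

\subsection{Holomorphic bundles}

The following computation is probably known to experts.

\begin{prop}\label{HN}
If the Harder--Narasimhan quotients of $E$ have ranks $r_i$ and slopes $\mu_i$, then
$$b(E)=\sum_i r_i\max(\mu_i-g+1,\,0).$$
\end{prop}

\begin{proof}
Suppose first that $E$ is stable of slope $\mu$. By the theorem of Narasimhan and Seshadri \cite{NS}, in the form given in \cite{Do}, it has a Hermitian metric whose curvature is a constant multiple of the area form times the identity. Its pullback to the disc is then holomorphically isometric to a trivial bundle with metric $(1-|z|^2)^{\mu/(g-1)}|\cdot|^2$. The $L^2$ holomorphic sections are thus the vector valued holomorphic functions with
$$\int_{|z|<1}|f|^2(1-|z|^2)^{\frac{\mu}{g-1}-2}\,dx\,dy<\infty.$$
The mean of $|f|^2$ over the circle $|z|=r$ is non-decreasing in $r$. Hence $f=0$ if $\mu\le g-1$.

By induction along a filtration with stable quotients, $b(E)=0$ whenever all $\mu_i\le g-1$. In general, let $S\subset E$ be the step of the Harder--Narasimhan filtration which collects the slopes greater than $g-1$. Then $b(E/S)=0$, so $b(E)=b(S)$. Also $b(K_X\otimes S^*)=0$, and the result follows from (\ref{RR}) applied to $S$.
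\end{proof}

\subsection{Flat twists}

\begin{proof}[Proof of Theorem \ref{diff}(1) and (2)]
Let $\mathcal V\to X$ be the holomorphic bundle defined by $V$. It has degree zero, and $b(\pb_E;V)=b(E\otimes\mathcal V)$.

Suppose $\mathcal V$ is semistable. Tensor products of semistable bundles on $X$ are semistable. So the Harder--Narasimhan quotients of $E\otimes\mathcal V$ have ranks $r_i\dim V$ and slopes $\mu_i$, and (\ref{formula}) follows from Proposition \ref{HN}. If $\mathcal V$ is not semistable, it has a positive Harder--Narasimhan slope. For a line bundle $E$ of degree $g-1$ we then have $b(E)=0$ and $b(E\otimes\mathcal V)>0$. This proves (1).

For (2), view $M$ as the upper half plane in $\P^1$. The square of the tautological line bundle is an equivariant holomorphic subbundle of $M\times\mathrm{Sym}^2\C^2$, and it is equivariantly isomorphic to the canonical bundle. So an $L^2$ holomorphic one-form on $M$ gives a holomorphic map $M\to V$ which is square integrable for the invariant metric. Its components are harmonic, whence $b(\Delta;V)\ge b(K_X)=g-1$. The spectrum of $\Delta$ on $L^2(M)$ is $[\frac14,\infty)$, so $b(\Delta)=0$.
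\end{proof}

\section{Contracting elements}\label{contracting}

Let $H$ be a group and $U$ an irreducible finite dimensional representation of $H$. Assume that the image of $H$ has connected Zariski closure in $GL(U)$ and is not relatively compact in $PGL(U)$. We use the same symbol for an element of $H$ and its action on $U$. Fix $m\ge2$, and put $\Sigma=\{\pm1,\dots,\pm m\}$.

\begin{lem}\label{letters}
There are an integer $0<r<\dim U$, endomorphisms $P_e$ $(e\in\Sigma)$ of rank $r$, numbers $t_n\to\infty$, and elements $\gamma_{e,n}\in H$ with $\gamma_{-e,n}=\gamma_{e,n}^{-1}$, such that
$$\gamma_{e,n}/t_n\longrightarrow P_e,\qquad U=\im P_e\oplus\ker P_f\quad\text{whenever } f\ne-e.$$
\end{lem}

\begin{proof}
The closure $\mathcal S$ of $\C\cdot H$ in $\End U$ is a semigroup. Let $r$ be the least rank of a non-zero element of $\mathcal S$. Since the image in $PGL(U)$ is not relatively compact, $r<\dim U$. Choose $g_n\in H$ such that
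$$g_n/\|g_n\|\to\pi,\qquad g_n^{-1}/\|g_n^{-1}\|\to\pi',\qquad \operatorname{rk}\pi=r.$$
As $\pi$ is singular, $t_n=\|g_n\|\,\|g_n^{-1}\|$ tends to infinity.

If $\alpha,\beta\in\End U$ are non-zero, then $\alpha a\beta\ne0$ for some $a\in H$, by irreducibility. This condition on $a$ is Zariski open. The Zariski closure of $H$ is an irreducible variety, so finitely many non-empty open conditions on a tuple of elements of $H$ can be satisfied at once.

In particular there is $a\in H$ for which both $Q_\pm=\pi a^{\pm1}\pi'$ are non-zero. They lie in $\mathcal S$, so they have rank $r$. With $h_n=g_nag_n^{-1}$ we have $h_n^{\pm1}/t_n\to Q_\pm$. For $1\le i\le m$ put $\gamma_{i,n}=a_ih_nb_i$, where $a_i,b_i\in H$ are still to be chosen. The limits are
$$P_i=a_iQ_+b_i,\qquad P_{-i}=b_i^{-1}Q_-a_i^{-1}.$$
For $f\ne-e$, the group element between the two factors $Q_\pm$ in $P_fP_e$ is one of
$$b_ia_j,\qquad a_i^{-1}b_j^{-1},\qquad b_ib_j^{-1}\ (i\neq j),\qquad a_i^{-1}a_j\ (i\ne j).$$
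Each of these takes every value in $H$ as the tuple varies. So we can arrange that $P_fP_e\ne0$ for all $f\ne-e$. By minimality these products have rank $r$, which means that $\im P_e\cap\ker P_f=0$.
\end{proof}

We now describe the action of these elements on the Grassmannian of $r$-planes. Put $q=\dim U-r$ and $d=qr$. For each $e$ choose coordinates $U\cong\C^r\oplus\C^q$ in which $\im P_e=\C^r\oplus0$, and let $\pi_e,\pi_e'$ be the two projections. For a $q\times r$ matrix $z\in\C^d$, define in these coordinates
$$\sigma_e(z):\C^r\to U,\qquad v\mapsto(v,zv).$$
Thus $\pi_e\sigma_e(z)=I$. Let $B_\delta\subset\C^d$ denote the closed polydisc of radius $\delta$. Fix $\delta>0$ so small that
\begin{equation}\label{transverse}
U=\im\sigma_e(z)\oplus\ker P_f\qquad (z\in B_{2\delta},\ f\ne-e).
\end{equation}

From now on we write $\gamma_e=\gamma_{e,n}$, and $C$ denotes constants independent of $n$. For $f\ne-e$ put
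$$J_{fe}(z)=\pi_f\gamma_f\sigma_e(z),\qquad T_{fe}(z)=\pi'_f\gamma_f\sigma_e(z)\,J_{fe}(z)^{-1}.$$
Uniformly on $B_{2\delta}$, the matrix $J_{fe}/t_n$ converges to $\pi_fP_f\sigma_e(z)$, which is invertible by (\ref{transverse}). Moreover $\pi'_fP_f=0$. So for large $n$, both $J_{fe}^{-1}$ and $T_{fe}$ are holomorphic near $B_{2\delta}$, and
\begin{equation}\label{cocycle}
\gamma_f\,\sigma_e(z)=\sigma_f(T_{fe}z)\,J_{fe}(z),
\end{equation}
\begin{equation}\label{estimates}
T_{fe}(B_{2\delta})\subset B_{\delta/2},\qquad \sup_{B_{2\delta}}\|J_{fe}^{-1}\|\le C/t_n .
\end{equation}
Let $p_{fe}(z)$ be the projection onto $\ker P_f$ along $\im\sigma_e(z)$. It does not depend on $n$, and $P_fp_{fe}=0$. Therefore
\begin{equation}\label{gap}
\sup_{B_{2\delta}}\|\gamma_f\,p_{fe}\|=o(t_n).
\end{equation}

\begin{cor}\label{free}
For large $n$, every non-empty reduced word of length $k$ in the $\gamma_e$ has norm at least $2^k$ on $U$.
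\end{cor}

\begin{proof}
Let $w=\gamma_{e_k}\cdots\gamma_{e_1}$ be reduced. Repeated use of (\ref{cocycle}) gives $w\,\sigma_{e_1}(0)=\sigma_{e_k}(z)J_k\cdots J_1$, where $z\in B_\delta$ and $\|J_i^{-1}\|\le C/t_n$. Applying $\pi_{e_k}$, we get $\|w\|\ge C^{-1}(t_n/C)^k$.
\end{proof}

\section{The transfer operator}\label{transfer}

We keep the notation of Section \ref{contracting}, and assume that $H$ is a subgroup of $G$.

\subsection{The untwisted operator}

Let $\H$ be the Hardy space of $\C^r$-valued holomorphic functions on the interior of $B_\delta$. The monomials $(z/\delta)^\alpha$ times the standard vectors of $\C^r$ form an orthonormal basis. We have
\begin{equation}\label{hardy}
\sup_{B_{\delta/2}}|\varphi|\le C\|\varphi\|,\qquad \|\varphi\|\le\sup|\varphi| .
\end{equation}
For $f\ne-e$, define $L_{ef}:\H\to\H$ by
$$(L_{ef}\varphi)(z)=J_{fe}(z)^{-1}\varphi(T_{fe}z).$$
On $\ell^2(G\times\Sigma;\H)$ we then set
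$$(L\varphi)(x,e)=\sum_{f\ne-e}L_{ef}\,\varphi(x\gamma_f^{-1},f).$$
This operator commutes with left translations.

\begin{lem}\label{small}
We have $\|L\|\le C/t_n$. The matrix entry of $L_{ef}$ between basis vectors with multi-indices $\alpha$ and $\beta$ is bounded by $C2^{-|\alpha|-|\beta|}$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{estimates}) and (\ref{hardy}). By (\ref{estimates}), the image of a basis vector with index $\alpha$ is holomorphic near $B_{2\delta}$, and is bounded by $C2^{-|\alpha|}$ on $B_{2\delta}$. The second claim is then the Cauchy estimate.
\end{proof}

\subsection{The twisted operator}

For a representation $(\rho,W)$ of $H$ with a fixed Hermitian norm, define an operator on $\ell^2(G\times\Sigma;\H\otimes W)$ by
$$(L^W\psi)(x,e)=\sum_{f\ne-e}\big(L_{ef}\otimes\rho(\gamma_f)^{-1}\big)\,\psi(x\gamma_f^{-1},f).$$
If $W$ is the restriction of a representation of $G$, then the substitution
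\begin{equation}\label{subst}
\varphi(x,e)=(1\otimes\rho(x))\,\psi(x,e)
\end{equation}
turns the equation $L^W\psi=\psi$ into $(L\otimes1_W)\varphi=\varphi$.

\begin{prop}\label{kernel}
For large $n$, we have $\dim_G\ker(1-L^{U^*})\ge m-1$.
\end{prop}

\begin{proof}
Write $\mathcal L=L^{U^*}$, and regard elements of $\H\otimes U^*$ as holomorphic functions with values in $\Hom(U,\C^r)$. Then
$$(\mathcal L\psi)(x,e)(z)=\sum_{f\ne-e}J_{fe}(z)^{-1}\cdot\psi(x\gamma_f^{-1},f)(T_{fe}z)\cdot\gamma_f .$$
Let $\psi\sigma$ denote the function $\psi(x,e)(z)\,\sigma_e(z)$, which takes values in $r\times r$ matrices. By (\ref{cocycle}),
\begin{equation}\label{quotient}
\big((\mathcal L\psi)\sigma\big)(x,e)(z)=\sum_{f\ne-e}J_{fe}(z)^{-1}\cdot(\psi\sigma)(x\gamma_f^{-1},f)(T_{fe}z)\cdot J_{fe}(z).
\end{equation}
In particular the closed $G$-invariant subspace $\N=\{\psi\mid\psi\sigma=0\}$ is preserved by $\mathcal L$.

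We claim that $\|\mathcal L|_\N\|\to0$ as $n\to\infty$. Let $\psi\in\N$ and $\eta=\psi(x\gamma_f^{-1},f)$. By (\ref{cocycle}), the linear map $\eta(T_{fe}z)\gamma_f$ vanishes on $\im\sigma_e(z)$, so it equals $\eta(T_{fe}z)\gamma_fp_{fe}(z)$. Then (\ref{estimates}), (\ref{gap}) and (\ref{hardy}) give
$$\sup_{z\in B_\delta}\big\|J_{fe}(z)^{-1}\eta(T_{fe}z)\gamma_f\big\|\le \frac{C}{t_n}\cdot o(t_n)\cdot\|\eta\|.$$
This proves the claim. We take $n$ so large that $1-\mathcal L$ is invertible on $\N$.

Next let $\mathcal Z\subset\ell^2(G\times\Sigma)$ be the space of functions $c$ with
\begin{equation}\label{flow}
c(x\gamma_e,-e)=-c(x,e),\qquad \sum_{f\in\Sigma}c(x\gamma_f^{-1},f)=0 .
\end{equation}
If $(x,e)$ is viewed as an edge from $x\gamma_e$ to $x$, these are the divergence-free flows. The first condition defines a copy of $\ell^2(G)^m$, and the second cuts out the kernel of an equivariant map to $\ell^2(G)$. Hence $\dim_G\mathcal Z\ge m-1$. For $c\in\mathcal Z$ the two conditions give
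\begin{equation}\label{nonback}
\sum_{f\ne-e}c(x\gamma_f^{-1},f)=-c(x\gamma_e,-e)=c(x,e).
\end{equation}

Given $c\in\mathcal Z$, put $\psi_c(x,e)(z)=c(x,e)\pi_e$, so that $\psi_c\sigma=cI$. Scalar matrices commute with $J_{fe}$. So (\ref{quotient}) and (\ref{nonback}) show that $(\mathcal L\psi_c)\sigma=cI$ as well, that is, $(1-\mathcal L)\psi_c\in\N$. Define
$$\Psi_c=\psi_c-\big((1-\mathcal L)|_\N\big)^{-1}(1-\mathcal L)\psi_c .$$
Then $\mathcal L\Psi_c=\Psi_c$ and $\Psi_c\sigma=cI$. Thus $c\mapsto\Psi_c$ is a bounded, equivariant and injective map from $\mathcal Z$ into $\ker(1-\mathcal L)$.
\end{proof}

\begin{cor}\label{subquotient}
If $U^*$ is a subquotient of a representation $V$ of $H$, then $\dim_G\ker(1-L^V)\ge m-1$ for large $n$.
\end{cor}

\begin{proof}
For any $W$, Lemma \ref{small} shows that $L^W$ is a norm limit of equivariant operators whose ranges have finite von Neumann dimension. By Breuer's Fredholm alternative \cite{Br}, the kernels of $1-L^W$ and of its adjoint have the same finite dimension. Call it $\kappa(W)$.

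Let $W'\subset W$ be a subrepresentation. Restriction gives $\kappa(W')\le\kappa(W)$. The adjoint of $L^W$ preserves the functions with values in $\H\otimes W'^\perp$, and acts on them as the adjoint of $L^{W/W'}$. Hence also $\kappa(W/W')\le\kappa(W)$. So $\kappa(V)\ge\kappa(U^*)\ge m-1$.
\end{proof}

\subsection{Realization on a manifold}

\begin{lem}\label{realize}
Let $\dim M>0$. There is a smoothing operator $K_0$ on $L^2(M)$ with $\|K_0\|=\|L\|$, such that for every representation $V$ of $G$,
$$b(1-K_0;V)\ge\dim_G\ker(1-L^V).$$
\end{lem}

\begin{proof}
Take a relatively compact coordinate ball $O\subset M$ whose translates have disjoint closures. Inside a compact subset of $O$, choose disjoint balls of radii comparable to $j^{-2}$, $j\ge1$. Rescaling a fixed bump function to these balls gives orthonormal functions $u_j$, each of whose $C^k$ norms grows at most polynomially in $j$.

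List the monomial basis of $\H^\Sigma$ as $e_1,e_2,\dots$ in order of non-decreasing degree. The degree of $e_j$ is at least $cj^{1/d}-C$ for some $c>0$. Define an equivariant isometry
$$\iota:\ell^2(G;\H^\Sigma)\to L^2(M),\qquad \delta_x\otimes e_j\mapsto u_j(x^{-1}\,\cdot\,),$$
and put $K_0=\iota L\iota^*$. Then $\|K_0\|=\|L\|$. The kernel of $K_0$ is supported in the union of the sets $xO\times x\gamma_f^{-1}O$, so $K_0$ is properly supported. On each of these sets the kernel is a translate of a series $\sum a_{jk}u_j\otimes\bar u_k$, where by Lemma \ref{small}
$$|a_{jk}|\le C\,2^{-c(j^{1/d}+k^{1/d})}.$$
The series converges with all derivatives, so $K_0$ is smoothing.

Choose the invariant metric on $M\times V$ to agree with the fixed norm of $V$ over $O$. Over $xO$ it is then $v\mapsto|\rho(x)^{-1}v|$. Given $\psi\in\ell^2(G\times\Sigma;\H\otimes V)$, define $\varphi$ by (\ref{subst}) and apply $\iota\otimes1_V$ separately over each $xO$. This is an equivariant isometry into $L^2(M;V)$, and it takes solutions of $L^V\psi=\psi$ to solutions of $(K_0\otimes1_V)u=u$.
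\end{proof}

\section{Proof of the main theorems}

Let $H\subset G$ be the preimage of the identity component of the Zariski closure of $\rho(G)$. It is a normal subgroup of finite index. Its image in each subquotient of $V|_H$, and in the dual of each, has connected Zariski closure. The next lemma is a form of the known description of amenable linear groups (compare \cite{Mo}).

\begin{lem}\label{dichotomy}
The group $\overline G$ is amenable if and only if, for every composition factor $W$ of $V|_H$, the image of $H$ in $PGL(W)$ is relatively compact.
\end{lem}

\begin{proof}
Suppose all these images are relatively compact. The stabilizer of a composition series maps to $\prod PGL(W)$ with solvable kernel. So the closure of $\rho(H)$ is a closed subgroup of an extension of a compact group by a solvable one. It is therefore amenable, and it has finite index in $\overline G$.

Otherwise, apply Corollary \ref{free} to $U=W^*$ for a factor $W$ with unbounded image. Reduced words in $\rho(\gamma_1),\rho(\gamma_2)$ then tend to infinity in $GL(V)$ with their length. So these elements generate a discrete free subgroup of rank two, and $\overline G$ is not amenable.
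\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\overline G$ is amenable. By Lemma \ref{formal}(4) we may replace $G$ by $H$. Lemma \ref{dichotomy} and Corollary \ref{bounded} give (\ref{formula}) for every composition factor, and the inequality follows from Lemma \ref{formal}(3). If $V$ is semisimple, then so is $V|_H$ by Clifford's theorem, and we get equality.

Suppose $\overline G$ is not amenable. Take a composition factor $W$ of $V|_H$ whose projective image is not relatively compact. Carry out the constructions of Sections \ref{contracting} and \ref{transfer} with $U=W^*$ and $m\ge N+1$. For large $n$, Lemma \ref{small}, Corollary \ref{subquotient} and Lemma \ref{realize} give a smoothing operator $K_0$ of arbitrarily small norm with $b(1-K_0;V)\ge N$. Put
$$K=K_0+K_0^*-K_0^*K_0 .$$
This is a self-adjoint smoothing operator, and $\|K\|<\epsilon$ for large $n$. Since $1-K=(1-K_0^*)(1-K_0)$, the twisted kernel of $1-K$ contains that of $1-K_0$.
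\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}(3)]
By Lemma \ref{dichotomy}, we may apply Lemma \ref{letters} to $U=V$ with $m=2$. Here $r=1$, and we put $x_e=\im P_e\in\P(V)$. Since $P_eP_{-e}=\lim t_n^{-2}I=0$, we have $\ker P_e=x_{-e}$. Transversality now says that the four points $x_e$ are distinct. Moreover $\gamma_{e,n}$ converges to the constant map $x_e$, locally uniformly away from $x_{-e}$.

Fix small disjoint closed discs $D_{-1},D_{-2}$ around $x_{-1},x_{-2}$. For $i=1,2$ let $D_i$ be the closure of $\gamma_i(\P(V)\setminus D_{-i})$. These discs shrink to $x_i$ as $n\to\infty$, so for large $n$ all four discs are disjoint. Hence $\Gamma=\langle\gamma_1,\gamma_2\rangle\subset G$ acts on $\P(V)$ as a Schottky group. It acts freely and properly on its connected domain of discontinuity $\Omega$, and $X=\Omega/\Gamma$ is a closed Riemann surface of genus two.

Let $M=G\times_\Gamma\Omega$. Dimensions over $G$ on $M$ agree with dimensions over $\Gamma$ on $\Omega$. Let $\pb$ denote the Cauchy--Riemann operator on functions. By the mean value inequality, an $L^2$ holomorphic function on $\Omega$ tends to zero at infinity, so $b(\pb)=0$ by the maximum principle.

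The tautological bundle $S\subset\Omega\times V$ descends to $X$, and $K_X\cong S^2\otimes(\det V)^{-1}$. Thus $\deg S^2=2$. Since $S^2$ is a holomorphic subbundle of $\Omega\times(V\otimes V)$, the index theorem gives
$$b(\pb;V\otimes V)\ge b(\pb_{S^2})\ge\deg S^2-1=1 .$$
If $b(\pb;V)>0$, we take $D=\pb$. Otherwise $D=\pb\otimes1_V$ has the required properties, by Lemma \ref{formal}(2).
\end{proof}

\section{Further discussions}

We close with the questions which our methods leave open.

\begin{prob}
Does Corollary \ref{maincor} remain true if only differential operators are allowed? Theorem \ref{diff}(3) gives this for $\dim V=2$. In higher dimensions one would like to realize the transfer operator of Section \ref{transfer} through the Dolbeault complex of a compact quotient of a domain in a flag variety.
\end{prob}

\begin{prob}
Is $b(D;V)\ge\dim V\cdot b(D)$ for every $V$ and every elliptic operator? In all our counterexamples, twisting enlarges the kernel. A positive answer would remove the semisimplicity assumption from Theorem \ref{main}(1).
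\end{prob}

\begin{prob}
Let $G$ be a non-abelian free group and $V$ a two dimensional Schottky representation. Formula (\ref{formula}) holds for $1-\sum L_\gamma\gamma$ when the coefficients have finite rank, and can fail when their singular values decay exponentially. Which rates of decay are enough to guarantee it?
\end{prob}

\end{document}
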